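\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MG}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{The sharp strong coupling condition for localized states of gradient models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gradient models on the Cayley tree of order $d\geq 2$, with spins in a countable Abelian group $S$ and transfer operator $Q=\one_{\{0\}}+q$. Abbondandolo, Henning, K\"ulske and Majer constructed homogeneous Markov-chain Gibbs states localizing on any given set of $n$ spin values when $\|q\|_{(d+1)/2}$ is below a threshold of order $n^{-d/(d+1)}$. We prove that localized states exist and are unique as soon as
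\[
\|q\|_p\leq (d-1)\,d^{-\frac{d}{d-1}}\; n^{-(1-\frac1p)}\qquad\text{for some } p\in[1,d].
\]
For each such $p$ both the exponent and the constant are optimal, and for $p>d$ no positive threshold exists. For $p=1$ the condition does not involve $n$, and under it the homogeneous Markov-chain Gibbs states are in bijection with the non-empty finite subsets of $S$. We also answer the uniqueness question left open by the above authors.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 82B26 (primary); 60K35 (secondary)

\tableofcontents

\section{Introduction}

\subsubsection*{Localized states of gradient models on trees}

A gradient model on the Cayley tree of order $d$ gives the weight $Q(i-j)$ to an edge whose endpoints carry the spins $i,j\in S$. We normalize $Q(0)=1$ and write $Q=\one_{\{0\}}+q$, so that strong coupling means that $q$ is small. By a theorem of Zachary \cite{Z83}, the homogeneous Markov-chain Gibbs measures correspond to the positive solutions $x\in\ell^{d+1}(S)$ of $x=Q*x^d$.

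For the Potts model these measures were classified in \cite{KRK14}: at low temperature there are $2^{|S|}-1$ of them. For general $Q$, Henning and K\"ulske \cite{HK21} constructed states concentrated at one spin value. Abbondandolo, Henning, K\"ulske and Majer \cite[Theorem 3.1]{AHKM} then found a state concentrated on any prescribed set $A$ of at most $n$ spin values, under the assumption
\begin{equation}\label{old}
\|q\|_{\frac{d+1}{2}}\leq\eta(d,n).
\end{equation}
Their explicit threshold satisfies
\begin{equation}\label{defm}
m\,(n+1)^{-\frac{d}{d+1}}\leq\eta(d,n)\leq m\,n^{-\frac{d}{d+1}},\qquad\text{where } m:=(d-1)\,d^{-\frac{d}{d-1}}.
\end{equation}
For $|A|\geq2$, they left open whether the state is unique under this assumption. The extremal decomposition of these states in clock models is studied in \cite{KS24}. Recently, Abbondandolo and Majer \cite{AM26} obtained non-perturbative existence and multiplicity results for $Q\in\ell^{\frac{d+1}2}(\Z)$. For $Q$ supported in $\{-1,0,1\}$, these include states concentrated near sufficiently sparse finite sets. For arbitrary sets and general $Q$, \eqref{old} is the best condition known to us.

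\subsubsection*{Main new result: the sharp condition, with uniqueness}

We show in Theorem \ref{main} that \eqref{old} can be replaced by
\begin{equation}\label{new}
\|q\|_p\leq m\,n^{-(1-\frac1p)}\qquad\text{for some }p\in[1,d],
\end{equation}
and that the localized state is then unique. For $p=\frac{d+1}{2}$, this lowers the exponent from $\frac{d}{d+1}$ to $\frac{d-1}{d+1}$. For $p=d$, it admits transfer operators outside of $\ell^{\frac{d+1}2}$, to which the existence results of \cite{HK21,AHKM,AM26} do not apply. For $p=1$, it gives one temperature below which all finite sets occur, and we show that no other homogeneous Markov-chain Gibbs measures exist there. By Theorem \ref{sharp}, the exponent, the constant $m$ and the range of $p$ in \eqref{new} are all optimal.

We follow the solution $x=\one_A$ from $q=0$ up to the threshold. Continuation from a decoupled limit is a standard tool for discrete breathers, going back to MacKay and Aubry \cite{MA94}. It is known to give a complete coding of solutions at sufficiently small coupling, see \cite[Theorem 2.1]{ABK04}. Our task is to exclude degeneracies all the way to the optimal constant, and two observations make this possible. First, by the symmetry of $Q$, the mass that $x$ gains outside of $A$ is compensated by a loss on $A$. Second, the Hessian of the problem is negative definite on functions supported in $A$, and it is positive definite on functions supported outside of $A$ after a rank-one correction. Both signs are verified by weighted Schur tests.

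Section \ref{sec:def} fixes the setting. The results are stated in Section \ref{sec:main} and applied to gradient Gibbs measures in Section \ref{sec:ggm}. They are proved in Section \ref{sec:proofs}.

\section{Definitions}\label{sec:def}

\subsection{Transfer operators and Gibbs measures}

Let $(V,E)$ be the tree in which every vertex has $d+1$ neighbours, $d\geq2$. Let $S$ be a countable Abelian group with at least two elements. We write $\|\cdot\|_p$ for the norm of $\ell^p(S)$, $*$ for convolution, and $\langle f,g\rangle:=\sum_i f(i)g(i)$.

A \emph{transfer operator} is an even function $Q:S\to(0,\infty)$ in $\ell^d(S)$ with $Q(0)=1$. We always set $q:=Q-\one_{\{0\}}$. A probability measure on $S^V$ is a \emph{Gibbs measure} for $Q$ if, for every finite $\Lambda\subset V$, the conditional law of the spins $(\sigma_v)_{v\in\Lambda}$ given all other spins is proportional to
\[
\prod_{\{v,w\}\in E,\ \{v,w\}\cap\Lambda\neq\emptyset}Q(\sigma_v-\sigma_w).
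\]
These weights are summable (see also \cite[Proposition 1.1]{AM26}). Indeed, one can sum out the spins starting from the leaves of $\Lambda$, because a product of $d$ functions in $\ell^d$ is in $\ell^1$ and $Q*\ell^1\subset\ell^d$.

We denote by $\MG(Q)$ the set of Gibbs measures which are invariant under all tree automorphisms and are tree-indexed Markov chains in the sense of \cite[Chapter 12]{Ge11}. For $\mu\in\MG(Q)$, let $\pi_\mu$ be the single-site marginal, $P_\mu$ the transition matrix along an edge, and $\Delta(i):=P_\mu(i,i)$.

\subsection{Lazy sets and localization}

We use the constants
\[
\alpha:=1-\tfrac1d,\qquad \lambda:=d^{-\frac1{d-1}},\qquad m=\alpha\lambda=(d-1)\lambda^d .
\]
The function $\varphi(r):=r-r^d$ on $[0,\infty)$ has its maximum $m$ at $r=\lambda$. The inequalities $(1+\frac1{d-1})^{d-1}\leq d\leq 2^{d-1}$ give
\[
\tfrac12\leq\lambda\leq\alpha .
\]

\begin{defn}
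The \emph{lazy set} of $\mu\in\MG(Q)$ is $\{i\in S\mid\Delta(i)>\frac1d\}$. We call $\mu$ \emph{$A$-localized} if its lazy set is $A$ and
\begin{equation}\label{loc}
\|\Delta|_{A^c}\|_{\frac{d}{d-1}}\leq\tfrac1d\,|A|^{\frac{d-1}{d}}.
\end{equation}
\end{defn}

The lazy set was introduced in \cite{AHKM}. Condition \eqref{loc} is compared with the corresponding bound of that paper in Remark \ref{rk:norm}.

To treat all exponents $p$ at once, we set
\[
K_n:=\Big\{w:S\to[0,1]\ \Big|\ \sum_i w(i)^{\frac{d}{d-1}}\leq n\Big\},\qquad \|q\|_{(n)}:=\sup_{w\in K_n}\langle q,w\rangle .
\]
This is the dual form of the $K$-functional of interpolation theory for the pair $(\ell^1,\ell^d)$. It is non-decreasing in $n$, and H\"older's inequality gives
\begin{equation}\label{holder}
\|q\|_{(n)}\leq n^{1-\frac1p}\|q\|_p\qquad\forall p\in[1,d].
\end{equation}

\section{Main result}\label{sec:main}

\subsection{Existence and uniqueness of localized Gibbs measures}

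\begin{thm}\label{main}
Let $d\geq2$ and $N\geq1$, and let $Q$ be a transfer operator with
\[
\|q\|_{(N)}\leq m .
\]
This holds in particular if $\|q\|_p\leq m\,N^{-(1-1/p)}$ for some $p\in[1,d]$. Then for every $A\subset S$ with $1\leq|A|\leq N$ there is exactly one $A$-localized measure $\mu_A\in\MG(Q)$. With $n:=|A|$, $\epsilon:=\|q\|_{(n)}/m\leq1$ and $\pi:=\pi_{\mu_A}$, it satisfies:
\begin{enumerate}[(i)]
\item $\Delta|_{A^c}\leq\frac1d\epsilon^{d-1}$ and $\|\Delta|_{A^c}\|_{\frac d{d-1}}\leq\frac1d\epsilon^{d-1}n^{\frac{d-1}d}$.
\item $\Delta|_A\geq1-\alpha\epsilon$.
\item $\pi(A^c)\leq\frac1d\epsilon^{d+1}\pi(A)$ and $\pi(A^c)\leq n\,\epsilon^{d+1}\min_A\pi$.
\item $(1-\alpha\epsilon)^{\frac{d+1}{d-1}}\leq n\,\pi|_A\leq(1-\alpha\epsilon)^{-\frac{d+1}{d-1}}$.
\item $\big((1-\alpha\epsilon)\sum_{j\in A}Q(i-j)\big)^{d+1}\leq\pi(i)/\min_A\pi\leq\epsilon^{d+1}$ for every $i\in A^c$.
\end{enumerate}
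\end{thm}

When $\|q\|_1\leq m$, condition \eqref{loc} turns out to be automatic, and we obtain all of $\MG(Q)$.

\begin{cor}[Classification]\label{class}
If $\|q\|_1\leq m$, then $A\mapsto\mu_A$ is a bijection from the set of non-empty finite subsets of $S$ onto $\MG(Q)$.
\end{cor}

In view of \eqref{defm}, the next statement answers the question in \cite[Remark 3.3]{AHKM}. It also identifies the measures constructed there for $|A|\geq2$ with ours.

\begin{cor}\label{uniq}
Let $|A|=n\geq2$ and $\|q\|_{\frac{d+1}2}\leq m\,n^{-\frac d{d+1}}$. Then $\mu_A$ is the unique element of $\MG(Q)$ such that
\begin{equation}\label{oldloc}
\|\Delta|_{A^c}\|_{\frac{d+1}{d-1}}\leq\tfrac1d<\Delta|_A .
\end{equation}
\end{cor}

\begin{rk}\label{rk:norm}
The measures of \cite{AHKM} satisfy \eqref{oldloc}, whereas the bound \eqref{loc} grows with $|A|$. Some growth is unavoidable beyond the order $n^{-d/(d+1)}$. Indeed, take $S=\Z_{2n}$ and $q=\tau\one_{S\setminus\{0\}}$. If the lazy set $A$ has $n$ elements, then \eqref{bl} and \eqref{dict} below give $\Delta^{1/(d-1)}\geq\tau n\lambda^d$ on $A^c$. Hence \eqref{oldloc} forces $\|q\|_{(d+1)/2}\leq 2d\,n^{-d/(d+1)}$.
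\end{rk}

\subsection{Optimality}

Let $\eta_p(d,n)$ be the supremum of the numbers $\eta\geq0$ with the following property: for every $S$ and every transfer operator with $\|q\|_p\leq\eta$, each $n$-element subset of $S$ is the lazy set of some $\mu\in\MG(Q)$. Neither \eqref{loc} nor uniqueness is required here.

\begin{thm}\label{sharp}
Let $d\geq2$.
\begin{enumerate}[(a)]
\item If $1\leq p\leq d$, then $m\leq n^{1-\frac1p}\,\eta_p(d,n)\leq m+O(1/n)$ as $n\to\infty$.
\item If $d<p\leq\infty$, then $\eta_p(d,n)=0$ for every $n\geq1$.
\item Let $S=\Z$ and let $Q(i)$ be non-increasing in $|i|$. If $\{1,\dots,n\}$ is the lazy set of some $\mu\in\MG(Q)$, then $\|q\|_{(n)}\leq4d$.
\end{enumerate}
\end{thm}

The examples proving (a) and (b) have $S=\Z$. By (a), the constant in Corollary \ref{class} cannot be increased either. Part (c) shows that, up to a factor depending only on $d$, the hypothesis of Theorem \ref{main} is necessary for each individual monotone model. We do not determine the exact value of $\eta_p(d,n)$ for fixed $n$ and $p\leq d$.

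\subsection{First applications}

\begin{ex}[SOS model]
Let $S=\Z$ and $Q(i)=e^{-\beta|i|}$. Since $\|q\|_1=2/(e^\beta-1)$, Corollary \ref{class} applies for
\[
\beta\geq\log(1+2/m).
\]
In contrast, \eqref{old} requires $\beta$ to grow like $\log n$. The table compares approximate thresholds.
\begin{center}
\begin{tabular}{c|c|c}
$d$&\cite{AHKM}, $|A|\leq10$&Corollary \ref{class}, all finite $A$\\\hline
2&3.396&2.198\\
3&3.038&1.824\\
6&2.719&1.490
\end{tabular}
\end{center}
\end{ex}

\begin{ex}[Heavy tails]
For the log potential $Q(i)=(1+|i|)^{-\beta}$ on $\Z$, the classification holds when $\sum_{k\geq2}k^{-\beta}\leq m/2$.

Next let $q(i)=c|i|^{-a}$ for $i\neq0$, with $\frac1d<a<1$. Using \eqref{holder} with $p=1$ on $\{|i|\leq n\}$ and with $p=d$ on the complement, we get $\|q\|_{(n)}\leq C(a,d)\,c\,n^{1-a}$. So Theorem \ref{main} applies for $c\leq m\,C(a,d)^{-1}N^{a-1}$. For $a\leq\frac2{d+1}$, this $Q$ is not in $\ell^{\frac{d+1}2}(\Z)$.
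\end{ex}

\section{An application to gradient Gibbs measures}\label{sec:ggm}

Let $S=\Z$ and $Q\in\ell^1(\Z)$. For $k\geq2$, the function $Q_k(\bar i):=\sum_{j\in\Z}Q(i+kj)$ defines a clock model on $\Z_k$. The edge-wise resampling of \cite{KS17} maps each Gibbs measure of this model to a delocalized gradient Gibbs measure for $Q$, see \cite[Theorems 4.4 and 4.5]{AHKM}. Since
\[
\|Q_k/Q_k(\bar0)-\one_{\{\bar0\}}\|_1\leq\|q\|_1,
\]
Corollary \ref{class} covers all periods and all lazy sets under a single condition.

\begin{cor}
Let $S=\Z$ and $\|q\|_1\leq m$. For every $k\geq2$, the clock model $Q_k$ has exactly $2^k-1$ homogeneous Markov-chain Gibbs measures, one for each non-empty lazy set $A\subset\Z_k$. Each of them induces a homogeneous delocalized gradient Gibbs measure for $Q$.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Boundary laws and Gibbs measures}

From now on we also write $x_i$ for $x(i)$, and $f_D:=f\one_D$ for $D\subset S$. Zachary's theorem holds for positive transfer operators with finite partition functions. We use its homogeneous case, in the normalization of \cite[Section 5]{AHKM}.

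\begin{thm}[{\cite[Theorem 3.2]{Z83}}]\label{zach}
The set $\MG(Q)$ is in bijection with the set of positive solutions $x\in\ell^{d+1}(S)$ of $x=Q*x^d$, that is, of
\begin{equation}\label{bl}
\varphi(x)=q*u,\qquad u:=x^d .
\end{equation}
The measure $\mu$ corresponding to $x$ satisfies
\begin{equation}\label{dict}
\Delta=x^{d-1},\qquad \pi_\mu=x^{d+1}/Z,\qquad Z:=\textstyle\sum_i x_i^{d+1}.
\end{equation}
\end{thm}

A positive solution has values in $(0,1)$, and its lazy set is the finite set $\{x>\lambda\}$. Given a set $A$ outside of which $x\leq\lambda$, we write
\[
B:=A^c,\qquad \xi:=x_B/\lambda,\qquad s:=\xi^{d-1}=d\,x^{d-1}\one_B .
\]
Then $0\leq s\leq1$, and \eqref{bl} gives
\begin{equation}\label{onB}
q*u\geq\alpha x\quad\text{and}\quad s\cdot(q*u)=(d-s)\,u\qquad\text{on }B.
\end{equation}
We shall repeatedly use the Schur test: for a symmetric kernel $k\geq0$ and a positive weight $w$,
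\begin{equation}\label{schur}
\sum_{i,j}k_{ij}|v_iv_j|\leq\sum_i\frac{v_i^2}{w_i}\sum_jk_{ij}w_j .
\end{equation}
It follows from $2|v_iv_j|\leq v_i^2w_j/w_i+v_j^2w_i/w_j$.

\subsection{Existence and uniqueness for the boundary law equation}\label{sec:exist}

In this subsection and the next we fix $A$ with $|A|=n\geq1$ and assume $\|q\|_{(n)}\leq m$. As $K_n$ is invariant under permutations of $S$, we have
\begin{equation}\label{Kn}
q*w\leq\|q\|_{(n)}\leq m\qquad\forall w\in K_n .
\end{equation}
We call a non-negative solution $x$ of \eqref{bl} \emph{admissible} if
\begin{equation}\label{adm}
x\geq\lambda\text{ on }A,\qquad x\leq\lambda\text{ on }B,\qquad M:=\frac1n\sum_{j\in B}\xi_j^d\leq1 .
\end{equation}
The last condition is \eqref{loc}, and it says that $s\in K_n$. Admissible solutions belong to $\ell^d(S)$, and they are positive because $Q$ is.

\begin{pro}\label{exist}
There is exactly one admissible solution, and it satisfies all inequalities in \eqref{adm} strictly.
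\end{pro}

We prepare the proof by a series of lemmas. In them, $x$ is an arbitrary admissible solution and $X:=\sum_{j\in B}x_j^{d+1}$.

\begin{lemma}\label{split}
There are $b\in[0,m]$ and even functions $q_1,y\geq0$ such that
\[
q=q_1+\frac bn\,y,\qquad\|q_1\|_1\leq m-b,\qquad\|y\|_d^d\leq n .
\]
\end{lemma}

\begin{proof}
If the support of $q$ has at most $n$ points, take $q_1=q$, $b=0$, $y=0$. Otherwise there is, by continuity, some $t>0$ such that $y:=\min(q/t,1)$ has $\|y\|_d^d=n$. Put $q_1:=(q-t)_+$ and $b:=tn$. Since $y^{d-1}\in K_n$, we get $m\geq\langle q,y^{d-1}\rangle=\|q_1\|_1+b$.
\end{proof}

In terms of $h(r):=r^{1/d}-r$, equation \eqref{bl} reads $h(u)=q*u$. The function $h$ decreases from $m$ to $0$ on $[\lambda^d,1]$. Hence there is a unique function $\tilde u$, supported in $A$, such that
\[
u\leq\tilde u\leq1\quad\text{and}\quad h(\tilde u)=q*u_B\qquad\text{on }A .
\]
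The next lemma expresses the compensation between $A$ and $B$.

\begin{lemma}\label{comp}
We have
\begin{equation}\label{loss}
\langle u_A,q*u_B\rangle\geq\alpha^2X,\qquad\sum_Au\leq n-\alpha X,\qquad\sum_A\tilde u^{1/\alpha}\leq n-X .
\end{equation}
Moreover, $\tilde u+u_B$ and $u$ belong to $K_n$, and $x$ does not take the value $\lambda$.
\end{lemma}

\begin{proof}
The Schur test on $B$ with weight $s$, together with $q*s\leq m\leq\alpha$, gives $\langle u_B,q*u_B\rangle\leq\frac\alpha dX$. By \eqref{onB}, $\langle u_B,q*u\rangle\geq\alpha X$. Subtracting and using that $q$ is even, we obtain the first inequality.

By concavity, $h(r)\leq\alpha(1-r)$. Therefore
\[
\sum_Au(1-\tilde u)\geq\frac1\alpha\langle u_A,q*u_B\rangle\geq\alpha X .
\]
The other two inequalities follow, because on $A$
\[
1-u\geq u(1-\tilde u),\qquad\alpha(1-\tilde u^{1/\alpha})=\int_{\tilde u}^1r^{\frac1{d-1}}\,dr\geq u(1-\tilde u).
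\]
Since $d/\alpha>d+1$, we have $u^{1/\alpha}<x^{d+1}$. Thus $\tilde u+u_B\in K_n$ and $\sum_Su^{1/\alpha}<n$; if $B$ is empty, the latter follows from $u<1$. As also $\sup u<1$, we have $cu\in K_n$ for some $c>1$. Then \eqref{Kn} gives $\varphi(x)<m=\varphi(\lambda)$.
\end{proof}

On the space $\mathcal H:=\{v\in\ell^1(S)\mid\sum_iv_i^2/x_i^{d-1}<\infty\}$, which contains $u$, consider the symmetric form
\[
J(v,v'):=\sum_i\frac{v_iv_i'}{d\,x_i^{d-1}}-\langle v,Q*v'\rangle,\qquad J(v):=J(v,v).
\]
It is the Hessian at $u$ of $\frac d{d+1}\sum u^{(d+1)/d}-\frac12\langle u,Q*u\rangle$.

\begin{lemma}\label{lemA}
If $v\neq0$ is supported in $A$, then $J(v)<0$.
\end{lemma}

\begin{proof}
Let $g:=m-h$. By Lemma \ref{comp}, $g(u)$ and $g'(u)$ are positive on $A$. We have
\[
J(v)=-\sum_Ag'(u)v^2-\langle v,q*v\rangle .
\]
If $n=1$, the last term vanishes and we are done. Otherwise $q*u_A>0$, so $w:=u(1-u/\tilde u)$ is positive on $A$. We extend it by zero. By \eqref{schur}, it suffices to show $q*w<g'(u)w$ on $A$.

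On $A$ we have $q*u_A=g(\tilde u)-g(u)$. By Lemma \ref{comp} and \eqref{Kn}, also $q*\tilde u\leq m-q*u_B=g(\tilde u)$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{cs}
q*w\leq q*u_A-\frac{(q*u_A)^2}{q*\tilde u}\leq g(u)\Big(1-\frac{g(u)}{g(\tilde u)}\Big).
\end{equation}
For $r=z^d$ with $z\in(\lambda,1]$, we compute
\[
k(r):=\frac{rg'(r)}{g(r)}=1+\frac{\alpha(z-\lambda)}{m-\varphi(z)}>1 .
\]
This function is decreasing, because $m-\varphi$ is convex and vanishes at $\lambda$. Integrating $g'/g=k(r)/r$ and using Bernoulli's inequality, we get
\[
\frac{g(u)}{g(\tilde u)}\geq\Big(\frac u{\tilde u}\Big)^{k(u)}>1-k(u)\Big(1-\frac u{\tilde u}\Big).
\]
So the right-hand side of \eqref{cs} is less than $g(u)k(u)(1-u/\tilde u)=g'(u)w$.
\end{proof}

The corresponding estimates on $B$ are proved in Section \ref{sec:lemB}.

\begin{lemma}\label{lemB}
\begin{enumerate}[(a)]
\item On $B$ we have $q*s<1-s+\alpha mMx$.
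\item If $v\in\mathcal H\setminus\{0\}$ is supported in $B$, then $J(v)+\frac{\alpha^2}n\langle x,v\rangle^2>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{mass}
We have $mM\leq\|q*s\|_\infty$ and $M<1$.
\end{lemma}

\begin{proof}
We may assume $B\neq\emptyset$. Let $\kappa:=\|q*s\|_\infty\leq m$. By \eqref{onB}, \eqref{loss} and Lemma \ref{lemB}(a),
\[
\sum_B(d-s)u=\langle u,q*s\rangle<\kappa(n-\alpha X)+\sum_B(1-s)u+\alpha mMX .
\]
Since $(d-1)\sum_Bu=mMn$, this reads $mM(n-\alpha X)<\kappa(n-\alpha X)$. The factor $n-\alpha X$ is positive by \eqref{loss}.
\end{proof}

\begin{lemma}\label{nondeg}
The operator $f\mapsto f-Q*(d\,x^{d-1}f)$ is invertible on $\ell^d(S)$.
\end{lemma}

\begin{proof}
Multiplication by $x^{d-1}\in\ell^{d/(d-1)}$ is compact from $\ell^d$ to $\ell^1$, and convolution with $Q$ is bounded from $\ell^1$ to $\ell^d$. So it suffices to prove injectivity. If $f$ is in the kernel, then $v:=d\,x^{d-1}f$ belongs to $\mathcal H$ and $J(v,\cdot)=0$. Set
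\[
t:=\frac{\langle x,v_B\rangle}{\langle x,u_A\rangle},\qquad v':=(v+tu)_B,\qquad v'':=(v+tu)_A .
\]
Then $\langle x,v'\rangle=tZ$ and $v-v''=v'-tu$. From $Q*u=x$ we get $J(u,\cdot)=-\alpha\langle x,\cdot\rangle$, and hence
\[
J(v'')=J(v-v'')=J(v'-tu)=J(v')+\frac\alpha Z\langle x,v'\rangle^2 .
\]
Moreover $Z\leq n(1+\lambda^d)\leq n/\alpha$. Lemmas \ref{lemA} and \ref{lemB}(b) therefore force $v'=v''=0$. Thus $t=0$, $v=0$ and $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Strictness is contained in Lemmas \ref{comp} and \ref{mass}. Consider the $C^1$ map
\[
\Phi:[0,1]\times\ell^d(S)\to\ell^d(S),\qquad\Phi(t,x):=x-(\one_{\{0\}}+tq)*|x|^d .
\]
Its zeros are non-negative. Let $\mathcal Z$ be the closed and bounded set of zeros which satisfy \eqref{adm}. For $t>0$ the above lemmas apply to $tq$. For $t=0$ the only point of $\mathcal Z$ is $x=\one_A$, where $D_x\Phi$ is multiplication by $1-d\one_A$.

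So at every point of $\mathcal Z$ the operator $D_x\Phi$ is invertible and \eqref{adm} holds strictly. The strict inequalities define an open subset of $\ell^d(S)$. By the implicit function theorem, the projection $\mathcal Z\to[0,1]$ is a local homeomorphism.

We claim that $\mathcal Z$ is compact. For finite $F\supset A$, put $\ell(F):=\sup_{\mathcal Z}\|x_{F^c}\|_d$. On $\mathcal Z$, \eqref{adm} gives
\[
\|u_{F^c}\|_d\leq\tfrac1d\,\ell(F),\qquad\|u_{F^c}\|_1\leq\tfrac1d\,n^\alpha\ell(F).
\]
By Lemma \ref{split} and Young's inequality, $\|q*u_{F^c}\|_d\leq\frac md\ell(F)$. On $B$ we have $\alpha x\leq q*\one_F+q*u_{F^c}$. So for finite $G\supset F$,
\[
\alpha\,\ell(G)\leq\|(q*\one_F)_{G^c}\|_d+\tfrac md\,\ell(F).
\]
Let first $G$ and then $F$ increase to $S$. Since $\frac md<\alpha$, we find $\inf_F\ell(F)=0$, which proves the claim.

The fibres of $\mathcal Z\to[0,1]$ are therefore finite, with locally constant cardinality. This cardinality is $1$ at $t=0$, and hence also at $t=1$.
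\end{proof}

\subsection{Proof of Lemma \ref{lemB}}\label{sec:lemB}

We need three inequalities between constants.

\begin{lemma}\label{num}
With $\delta:=m\lambda^d$, we have for all integers $d\geq2$
\[
\lambda^d\log2<\tfrac12(1-\lambda),\qquad\delta<\tfrac49(1-\lambda),\qquad\delta\big(2\lambda^2+\tfrac15\big)<\tfrac19 .
\]
\end{lemma}

\begin{proof}
We have $\frac1\lambda-1>\frac{\log d}{d-1}$, and $\alpha/\log d$ decreases with $d$. Hence
\begin{equation}\label{num1}
\frac{\lambda^d}{1-\lambda}<\frac\alpha{\log d}\leq\frac1{2\log2},
\end{equation}
which is the first claim.

The logarithmic derivative of $\delta=(d-1)d^{-2d/(d-1)}$ with respect to $d$ is $(2\log d-d+1)/(d-1)^2$, which is negative for $d\geq4$. The values of $\delta$ at $d=2,3,4$ are $\frac1{16}$, $\frac2{27}$ and $0.0744\ldots$, so $\delta<\frac3{40}$ for all $d$. The number $\lambda$ increases with $d$, and $\lambda<\frac45$ for $d=12$ because $(5/4)^{11}<12$. These two bounds give the remaining claims for $d\leq12$.

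For $d\geq12$ we have $\delta\leq\frac{11}{144}(\frac45)^2<\frac1{20}$, which gives the third claim. The second follows from \eqref{num1} and $\log12>\frac94$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
All indices below run over $B$, where $0<s<1$ by Lemma \ref{comp}. With the decomposition of Lemma \ref{split}, set
\[
e_i:=\sum_jq_1(i-j),\qquad\zeta_{ij}:=\frac{y(i-j)}{\xi_j},\qquad\nu_j:=\frac{\xi_j^d}n .
\]
Then
\begin{equation}\label{basic}
e_i+b\leq m,\qquad\sum_j\nu_j=M\leq1,\qquad\sum_j\nu_j\zeta_{ij}^d\leq1 .
\end{equation}
Let $I:=\{i\in B\mid s_i<\frac12\}$, and define
\[
c_{ij}:=\begin{cases}\alpha/2&\text{if }i,j\in I,\\ m&\text{otherwise,}\end{cases}\qquad
\omega_i:=\begin{cases}2\lambda&\text{if }i\in I,\\1&\text{otherwise.}\end{cases}
\]
Note that $\alpha/2\leq m$ and $1\leq2\lambda$. Finally, put
\[
T_{ij}:=(\zeta_{ij}-c_{ij}\xi_i)_++\frac{\omega_j\xi_j}{\omega_i\xi_i}(c_{ij}\xi_i-\zeta_{ij})_+,\qquad C_i:=e_i+b\sum_j\nu_jT_{ij}.
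\]
We shall prove that
\begin{equation}\label{row}
C_i<1-s_i\qquad\forall i\in B .
\end{equation}

\medskip\noindent\emph{Step 1: \eqref{row} implies the lemma.}
Since $\zeta_{ij}\leq T_{ij}+m\xi_i$, we have
\[
(q*s)_i\leq e_i+b\sum_j\nu_j\zeta_{ij}\leq C_i+m^2M\xi_i=C_i+\alpha mMx_i .
\]
This gives (a).

For (b), consider the symmetric kernel $R_{ij}:=y(i-j)-c_{ij}\xi_i\xi_j$. We have
\[
\sum_{i,j}c_{ij}\xi_i\xi_jv_iv_j=m\langle\xi,v\rangle^2-\big(m-\tfrac\alpha2\big)\langle\xi_I,v\rangle^2\leq m\langle\xi,v\rangle^2 .
\]
As $b\leq m$ and $m\xi=\alpha x$ on $B$, it follows that
\[
\langle v,q*v\rangle-\frac{\alpha^2}n\langle x,v\rangle^2\leq\sum_{i,j}\Big(q_1(i-j)+\frac bn|R_{ij}|\Big)|v_iv_j| .
\]
Apply \eqref{schur} with the weight $s_j$ to $q_1$ and to the positive part of $R$, and with the weight $\omega_j\xi_j^d$ to the negative part of $R$. This bounds the right-hand side by $\sum_iC_iv_i^2/s_i$. Since $J(v)=\sum_i(1-s_i)v_i^2/s_i-\langle v,q*v\rangle$, we obtain (b).

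\medskip\noindent\emph{Step 2: a lower bound for $m-\varphi(x_i)$.}
Since $u\leq1$ on $A$ and $u\leq\frac1d$ on $B$, we have $(q_1*u)_i\leq m-b-\alpha e_i$. In $(y*u)_i$ we estimate the terms coming from $A$ by $yu\leq\frac1dy^d+\alpha u^{1/\alpha}$. Using $\|y\|_d^d\leq n$ and \eqref{loss}, we get
\begin{align*}
(y*u)_i&\leq\frac1d\Big(n-\sum_jy(i-j)^d\Big)+\alpha(n-X)+\sum_jy(i-j)u_j\\
&=n-\frac nd\sum_j\nu_j\Psi_{ij},\qquad\text{where }\Psi_{ij}:=\zeta_{ij}^d+x_j(m-\zeta_{ij}).
\end{align*}
Here $\Psi_{ij}\geq0$, because $\zeta^d\geq(\zeta-m)_+$ for all $\zeta\geq0$. Adding the two estimates gives
\begin{equation}\label{slack}
(d-1)e_i+b\sum_j\nu_j\Psi_{ij}\leq d\,\big(m-\varphi(x_i)\big).
\end{equation}
We also record that
\begin{equation}\label{log}
m(1-\xi_i)\leq m\log(1/\xi_i)=\lambda^d\log(1/s_i).
\end{equation}

\medskip\noindent\emph{Step 3: proof of \eqref{row} for $s_i<\frac12$.}
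In this case $\omega_jc_{ij}/\omega_i=\alpha/2$ for every $j$, so the second term of $T_{ij}$ is at most $\alpha/2$. In the first term we use $\zeta\leq\frac1d\zeta^d+\alpha$ and $c_{ij}\geq\alpha/2$. At most one of the two terms is non-zero, so
\[
T_{ij}\leq\tfrac1d\zeta_{ij}^d+\alpha\big(1-\tfrac12\xi_i\big).
\]
By \eqref{basic}, $C_i\leq e_i+(m-e_i)(1-\frac\alpha2\xi_i)$. By \eqref{slack} and \eqref{onB}, $\alpha e_i\leq m-\varphi(x_i)\leq m(1-\xi_i)$. Using also $m(1+\frac1d)\leq\lambda$, we find
\[
C_i\leq m\Big(1+\frac{\xi_i}{2d}-\frac{\xi_i^2}2\Big)\leq\frac\lambda2+\frac m2(1-\xi_i^2).
\]
If $s_i\leq\frac1d$, this gives $C_i<\lambda\leq\alpha\leq1-s_i$. Otherwise, we use \eqref{log} and the fact that $r+\lambda^d\log(1/r)$ increases for $r\geq\frac1d$. By Lemma \ref{num},
\[
C_i+s_i\leq\frac\lambda2+\lambda^d\log\frac1{s_i}+s_i\leq\frac\lambda2+\lambda^d\log2+\frac12<1 .
\]

\medskip\noindent\emph{Step 4: proof of \eqref{row} for $s_i\geq\frac12$.}
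Now $c_{ij}=m$ and $\omega_i=1$. For a parameter $K\geq1$, set $L:=\max(2,\frac1{K-\lambda})$. We claim that
\begin{equation}\label{T}
T_{ij}\leq L\Psi_{ij}+\lambda^d\,\frac{K(K-1)}{K-\lambda}+m(1-\xi_i).
\end{equation}
Write $\zeta=\zeta_{ij}$. If $\zeta\leq m\xi_i$, then $T_{ij}\leq2x_j(m-\zeta)\leq2\Psi_{ij}$. If $m\xi_i<\zeta\leq m$, then $T_{ij}\leq m(1-\xi_i)$. If $\zeta>m$, then $T_{ij}=\zeta-m+m(1-\xi_i)$. In this last case we use $\varphi(\zeta K^{-1/(d-1)})\leq m$, that is, $\zeta^d\geq K\zeta-mK^{d/(d-1)}$. It gives
\[
\Psi_{ij}\geq(K-\lambda)(\zeta-m)-mK\big(K^{\frac1{d-1}}-1\big)\geq(K-\lambda)(\zeta-m)-\lambda^dK(K-1),
\]
and \eqref{T} is proved.

Put $\tau:=1-s_i\in(0,\frac12]$. Substituting $t=1-\varphi'(r)$ and using $\lambda\leq\alpha$, we get
\[
d\,\big(m-\varphi(x_i)\big)=\frac\lambda\alpha\int_{s_i}^1t^{\frac1{d-1}}\,\frac{1-t}t\,dt\leq-\log(1-\tau)-\tau=:D(\tau).
\]
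Together with \eqref{basic}, \eqref{slack}, \eqref{log} and \eqref{T}, this yields
\[
C_i\leq L\,D(\tau)+\delta\Big(\frac{K(K-1)}{K-\lambda}+\log\frac1{1-\tau}\Big).
\]

If $\tau\leq\frac14$, take $K=1+\tau$. Then $K-\lambda\leq\frac34$, and so
\[
L\leq\frac{3}{2(K-\lambda)},\qquad D(\tau)\leq\frac{\tau^2}{2(1-\tau)}\leq\frac23\tau^2,\qquad\log\frac1{1-\tau}\leq\frac43\tau\leq\frac\tau{K-\lambda}.
\]
By Lemma \ref{num},
\[
C_i\leq\tau\,\frac{\tau+\frac94\delta}{\tau+1-\lambda}<\tau .
\]

If $\frac14\leq\tau\leq\frac12$, take $K=\lambda+\frac12$. Then $L=2$. Since $\log2<\frac7{10}$, Lemma \ref{num} gives
\[
C_i\leq2D(\tau)+\delta\big(2\lambda^2-\tfrac12+\log2\big)<2D(\tau)+\tfrac19 .
\]
The function $2D(\tau)+\frac19-\tau$ is convex. Its values at $\frac14$ and $\frac12$ are
\[
2\log\tfrac43-\tfrac{23}{36}<-0.06,\qquad2\log2-\tfrac{25}{18}<-0.002 .
\]
Hence $C_i<\tau$ in this case too, which completes the proof of \eqref{row}.
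\end{proof}

\subsection{Proof of Theorem \ref{main} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\|q\|_{(n)}\leq\|q\|_{(N)}\leq m$. Existence and uniqueness thus follow from Theorem \ref{zach} and Proposition \ref{exist}. Let $x$ be the admissible solution. We translate bounds on $x$ by means of \eqref{dict}.

Since $u\in K_n$, we have $\varphi(x)\leq\epsilon m$. On $A$ this gives $1-x^{d-1}\leq\epsilon m/\lambda=\alpha\epsilon$, which is (ii). Together with $x<1$, it implies (iv).

On $B$, \eqref{onB} gives $x\leq\epsilon\lambda$. Hence $s/\max(\epsilon^{d-1},M^\alpha)\in K_n$. By Lemma \ref{mass} and \eqref{Kn}, $M\leq\epsilon\max(\epsilon^{d-1},M^\alpha)$, so $M\leq\epsilon^d$. This proves (i) and $X\leq n(\epsilon\lambda)^{d+1}$. As $x>\lambda$ on $A$, we also obtain the second inequalities in (iii) and (v).

Next, $u_B/(\epsilon\lambda)^d\in K_n$. So \eqref{loss} yields
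\[
\alpha^2X\leq\epsilon m(\epsilon\lambda)^d\sum_Au\leq\frac md\,\epsilon^{d+1}\sum_Ax^{d+1}.
\]
Since $m\leq\alpha^2$, this gives the first inequality in (iii). Finally, for $i\in B$,
\[
x_i\geq\sum_{j\in A}Q(i-j)x_j^d\geq(1-\alpha\epsilon)\big(\min_Ax\big)\sum_{j\in A}Q(i-j),
\]
which is the first inequality in (v).
\end{proof}

For the corollaries we must verify \eqref{loc} for solutions which are only known to lie in $\ell^{d+1}(S)$.

\begin{lemma}\label{sum}
Let $x\in\ell^{d+1}(S)$ be a positive solution of \eqref{bl} with lazy set $A$, $|A|=n$. If $\theta:=\|q*s\|_\infty/(d-1)<1$, then $\sum_Bu\leq n\theta/(1-\theta)$.
\end{lemma}

\begin{proof}
For $f\geq0$ let $\mathcal Tf:=\frac s{d-1}\,(q*f)$. Then $\mathcal Ts\leq\theta s$, and $\|\mathcal Tf\|_1\leq\theta\|f\|_1$ because $q$ is even. By \eqref{onB}, $u_B\leq\mathcal T\one_A+\mathcal Tu_B$. Iterating and using $u_B\leq s$, we get
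\[
u_B\leq\sum_{l=1}^k\mathcal T^l\one_A+\theta^ks\qquad\forall k\geq1 .
\]
Now let $k\to\infty$ and then sum over $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
By Theorem \ref{main}, we only need to show that every $\mu\in\MG(Q)$ is $A$-localized for some non-empty finite $A$. Let $x$ be the corresponding solution and $A$ its lazy set, $n=|A|$. Since $\|x\|_\infty\leq(1+m)\|x\|_\infty^d$ and $1+m<d$, the set $A$ is not empty. Since $q*s\leq m<d-1$, Lemma \ref{sum} gives $u\in\ell^1(S)$.

For $i\in B$ let $e_i:=\sum_{j\in B}q(i-j)$. As $u\leq\frac1d$ on $B$, we have $\varphi(x_i)\leq m-\alpha e_i$. By concavity, $m-\varphi(x_i)\leq(1-s_i)(\lambda-x_i)\leq\alpha(1-s_i)$. Thus $(q*s)_i\leq e_i\leq1-s_i$, and \eqref{onB} gives
\[
\sum_B(d-s)u=\langle u,q*s\rangle\leq mn+\sum_B(1-s)u .
\]
Hence $\sum_Bu\leq n\lambda^d$, which is \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniq}]
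By \eqref{holder}, $n\epsilon^{d+1}\leq1$. So $\mu_A$ exists, and it has $X\leq n(\epsilon\lambda)^{d+1}\leq\lambda^{d+1}$, which gives \eqref{oldloc}.

Conversely, \eqref{oldloc} implies that the lazy set is $A$ and $\|s\|_{(d+1)/(d-1)}\leq1$. By H\"older's inequality, $q*s\leq2^{-2/3}m\leq\frac45m$. In Lemma \ref{sum} we thus have $\theta\leq\frac45\lambda^d\leq\frac15$, so $\sum_Bu\leq n\lambda^d$. The measure is therefore $A$-localized and equals $\mu_A$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

(a) The lower bound is Theorem \ref{main}. For the upper bound, we choose $A$ and $q$ so that all of $A$ acts on the single spin value $0$ and is hardly affected in return.

Let $k:=\lfloor n/2\rfloor>24$ be so large that $a:=m/(1-24/k)$ satisfies $a+k^{-2}\leq\alpha$. Put $A_0:=\{\pm5^l\mid1\leq l\leq k\}$. Let $A:=A_0$ for even $n$ and $A:=A_0\cup\{1\}$ for odd $n$. Define
\[
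q:=\frac a{2k}\one_{A_0}+q',
\]
where $q'$ is even, vanishes at $0$, is positive elsewhere and has $\|q'\|_1\leq k^{-2}$. Then $\|q\|_1\leq\alpha$ and
\[
\|q\|_p\leq a(2k)^{\frac1p-1}+k^{-2}=\big(m+O(1/n)\big)\,n^{\frac1p-1}.
\]
Expansions in base $5$ with digits in $\{-2,\dots,2\}$ are unique. So for $i\neq0$ there are at most two $j\in A_0$ with $i-j\in A_0$. Consequently,
\begin{equation}\label{sidon}
q*\one_{A\cup\{0\}}\leq3/k\qquad\text{on }\Z\setminus\{0\}.
\end{equation}
Suppose that a positive solution $x$ has lazy set $A$. Let $r\leq\lambda$ be the supremum of $x$ outside of $A\cup\{0\}$. Then $q*u\leq3/k+\alpha r/d$ on $\Z\setminus\{0\}$. By \eqref{onB}, $\alpha r\leq3/k+\alpha r/d$, whence $\alpha r/d\leq3/k$.

On $A$ we therefore have $1-x^{d-1}=(q*u)/x\leq12/k$, and so $u\geq x^{2(d-1)}\geq1-24/k$. But then
\[
\varphi(x_0)=(q*u)_0>a(1-24/k)=m=\max\varphi,
\]
a contradiction.

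\medskip
(b) Let $R$ be a large integer and $\tau:=d\,R^{-1/d}<1$. Let $q(i)=\tau$ for $1\leq|i|\leq2R$, and extend $q$ by an even positive tail of total mass at most $1/R$. For $p>d$ we have $\|q\|_p\to0$ as $R\to\infty$.

Suppose that the lazy set of a positive solution contains a point $i_0$. Put $\Sigma:=\sum_{|j-i_0|\leq R}u_j>\lambda^d$. For $|j-i_0|\leq R$ we have $x_j=(Q*u)_j\geq\tau\Sigma$. Hence
\[
1\geq(2R+1)\tau^d\Sigma^{d-1}>(2R+1)\tau^dd^{-d}>2,
\]
which is absurd. So no non-empty set is a lazy set.

\medskip
(c) Let $x$ be the corresponding solution. From $m\geq(q*u)_0\geq\lambda^d\sum_{j=1}^nq(j)$ we get
\[
\sum_{|j|\leq n}q(j)\leq2(d-1).
\]
Put $\Sigma_l:=\sum_{j=1}^lu_j$. By monotonicity, $x_l\geq Q(l-1)\Sigma_l$. Since $\Sigma_n\geq n\lambda^d$, it follows that
\[
\sum_{l>n}Q(l-1)^d\leq\sum_{l>n}\frac{\Sigma_l-\Sigma_{l-1}}{\Sigma_l^d}\leq\int_{n\lambda^d}^\infty t^{-d}\,dt\leq d^dn^{1-d}.
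\]
Now apply \eqref{holder} with $p=1$ on $\{|j|\leq n\}$ and with $p=d$ on the complement. This gives $\|q\|_{(n)}\leq2(d-1)+2^{1/d}d\leq4d$. \qed

\begin{rk}
The optimality of $m$ does not depend on the level $\frac1d$ in the definition of the lazy set. In the example of (a), fix instead any $a\in(m,\alpha)$. Then $\|\pi_\mu-\frac1n\one_A\|_1$ stays bounded away from zero as $n\to\infty$, uniformly in $\mu\in\MG(Q)$.

Indeed, suppose that it tends to zero along a sequence, and write $Z=nr^{d+1}$. Since $x<1$, we have $r\leq1+o(1)$. The function $f:=u-r^d\one_A$ is bounded and satisfies $|f|^{(d+1)/d}\leq Z|\pi_\mu-\frac1n\one_A|$, so $\|f\|_2^2=o(Z)$. By \eqref{sidon} and $\|Q\|_1\leq2$,
\[
Z=\langle u,Q*u\rangle=\big(r^{d-1}+o(1)\big)Z .
\]
Thus $r\to1$ and $\sum_A|f|=o(n)$. This gives $\varphi(x_0)\geq a-o(1)>m$, which is impossible.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AHKM} A.~Abbondandolo, F.~Henning, C.~K\"ulske and P.~Majer, \emph{Infinite-volume states with irreducible localization sets for gradient models on trees}, J. Stat. Phys. \textbf{191} (2024), Paper No.~63. Statement numbers refer to the February 2023 version of arXiv:2302.05398.

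\bibitem{AM26} A.~Abbondandolo and P.~Majer, \emph{Gibbs measures on Cayley trees and homoclinic orbits}, arXiv:2610.33287 (2026).

\bibitem{ABK04} G.~L.~Alfimov, V.~A.~Brazhnyi and V.~V.~Konotop, \emph{On classification of intrinsic localized modes for the discrete nonlinear Schr\"odinger equation}, Physica D \textbf{194} (2004), 127--150.

\bibitem{Ge11} H.-O.~Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., de Gruyter, 2011.

\bibitem{HK21} F.~Henning and C.~K\"ulske, \emph{Coexistence of localized Gibbs measures and delocalized gradient Gibbs measures on trees}, Ann. Appl. Probab. \textbf{31} (2021), 2284--2310.

\bibitem{KRK14} C.~K\"ulske, U.~A.~Rozikov and R.~M.~Khakimov, \emph{Description of the translation-invariant splitting Gibbs measures for the Potts model on a Cayley tree}, J. Stat. Phys. \textbf{156} (2014), 189--200.

\bibitem{KS17} C.~K\"ulske and P.~Schriever, \emph{Gradient Gibbs measures and fuzzy transformations on trees}, Markov Process. Related Fields \textbf{23} (2017), 553--590.

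\bibitem{KS24} C.~K\"ulske and N.~Schubert, \emph{$A$-localized states for clock models on trees and their extremal decomposition into glassy states}, arXiv:2411.10271 (2024).

\bibitem{MA94} R.~S.~MacKay and S.~Aubry, \emph{Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators}, Nonlinearity \textbf{7} (1994), 1623--1643.

\bibitem{Z83} S.~Zachary, \emph{Countable state space Markov random fields and Markov chains on trees}, Ann. Probab. \textbf{11} (1983), 894--903.

\end{thebibliography}

\end{document}
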